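\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,total={16cm,23.5cm},top=3cm,left=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Lin{\mathrm{Lin}}
\def\F{\mathbb{F}}

\begin{document}
\title[Groups and fields in vector spaces with a bilinear form]
{Isometries, groups, and fields in vector spaces with a bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dobrowolski's theorem that a group definable in an
infinite-dimensional vector space with a nondegenerate symmetric or alternating
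form over an algebraically closed field of characteristic not 2 is
(algebraic-by-abelian)-by-algebraic. The same proof gives his semialgebraic
version over real closed fields, and his description of definable fields. The
dimension theory on which the original argument rests is replaced by one
observation from linear algebra: if $\sigma$ is a finitary isometry and $g$ is an
element of a definable group, then, modulo the parameters, all vector coordinates
of $g^{-1}\sigma(g)$ lie in the image of $\sigma-1$. We use no ranks, generic
types, saturation, or quantifier elimination for bilinear forms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A basic question about a classical structure is which groups and fields can be
defined in it. For algebraically closed and real closed fields the following is
known. Part (1) is due to Weil, van den Dries, and Hrushovski, part (2) to Poizat
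(see \cite[Chapter 4]{Poi} for both), and part (3) to Pillay \cite{Pil}.

\begin{fact}\label{fact_fields}
(1) A group definable in an algebraically closed field $K$ is definably
isomorphic to an algebraic group over $K$.\\
(2) An infinite field definable in an algebraically closed field $K$ is definably
isomorphic to $K$.\\
(3) An infinite field definable in a real closed field is real closed or
algebraically closed.
\end{fact}

Granger \cite{Gr} developed the model theory of an infinite-dimensional vector
space with a bilinear form, viewed as a structure with a sort for vectors and a
sort for scalars; see \cite{CH} for corrections and for an extension to
multilinear forms. Following \cite{Dob}, we write $T_\infty$ for the theory of a
nondegenerate symmetric or alternating form over an algebraically closed field of
characteristic not 2, and $T_\infty^{RCF}$ for the theory of a positive-definite
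symmetric or nondegenerate alternating form over a real closed field. Answering a
question of Granger, Dobrowolski \cite[Theorem 7.3]{Dob} proved that groups
definable in $T_\infty$ are (algebraic-by-abelian)-by-algebraic, and that groups
definable in $T_\infty^{RCF}$ are (semialgebraic-by-abelian)-by-semialgebraic. He
deduced that definable fields are definable in the field of scalars
\cite[Theorem 7.5]{Dob}.

His proof, the only one we know of, first constructs a
$\mathbb{Z}\times\mathbb{Z}$-valued dimension on definable sets and shows that it
is definable and satisfies Lascar's equality. A computation with five generic
elements then produces a large normal subgroup. To see that the quotient is
[semi]algebraic, one needs a finiteness theorem for multiplicities in $T_\infty$
and a separate argument in $T_\infty^{RCF}$.

In this paper we prove both theorems in full, for all of these theories at once,
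by letting isometries act on the group $G$. Call the span of the vector
coordinates of $g\in G$, taken orthogonally to the parameters, the \emph{support}
of $g$. Our main step (Proposition \ref{key}) says that the support of
$g^{-1}\sigma(g)$ lies in the image of $\sigma-1$, for every finitary isometry
$\sigma$. To prove it, we multiply $g$ by an element fixed by $\sigma$ whose
support is as large as possible. This leaves $g^{-1}\sigma(g)$ unchanged, but
moves the support of $g$ off any prescribed finite-dimensional subspace. The
structure of $G$ follows by applying the proposition to two isometries: one that
carries $g$ into a fixed finite-dimensional subspace, and one that swaps two
orthogonal subspaces. The argument also shows that $G$ is an extension of a
[semi]algebraic group by a nilpotent normal subgroup of class at most 2
(Corollary \ref{nilp}).

Two ideas in the proof of Theorem \ref{thm_gps} come from \cite{Dob}. Our normal
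subgroup $N$ is the one defined there by the dimension of centralisers, and the
commutator of two elements of $N$ is located, as there, in an intersection of two
spans. The subgroup $N$ is an analogue of the FC-centre, and the theorem is a
relative of the result of Hrushovski and Pillay \cite{HP} that one-based groups
are abelian-by-finite. The language of supports is borrowed from sets with atoms
(see e.g.\ \cite{BKL}). Lemmas \ref{isom}, \ref{induced}, and \ref{subgroup} are
known in substance (cf.\ \cite{Gr} and \cite[Sections 2--4]{Dob}); we include
direct proofs, so that no result of \cite{Gr} or \cite{Dob} is used. Besides
textbook linear algebra, we rely only on Fact \ref{fact_fields} and on
elimination of imaginaries in the field of scalars.

In Section \ref{prel} we collect what we need about bilinear forms. In Section
\ref{sect_supp} we introduce supports and prove Proposition \ref{key}. Section
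\ref{sect_gps} contains the theorems on groups and fields.

\section{Preliminaries}\label{prel}
Throughout, $M=(V,K)$ is an arbitrary model of $T_\infty$ or of
$T_\infty^{RCF}$. The language consists of the field operations, the vector space
operations, and the form $[\,,]$. `Definable' allows parameters, and `definable
in $K$' refers to the pure field $K$. The symbol $\dim$ always denotes linear
dimension over $K$.

\subsection{Bilinear forms and isometries}
We call a subspace \emph{regular} if its dimension is finite and even and the
form is nondegenerate on it. The following is standard (cf.\
\cite[Chapter III]{Art}).

\begin{fact}\label{linalg}
(1) Every linear functional on a finite-dimensional subspace $E\leq V$ has the
form $[-,u]$ with $u\in V$. If $E$ is regular, then $V=E\oplus E^\perp$, and
$(E^\perp,K)$ is again a model of our theory.\\
(2) A subspace of dimension at most $r$ lies in a regular subspace of dimension
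$2r$.\\
(3) Regular subspaces of the same dimension are isometric.
\end{fact}

Indeed, (1) follows from nondegeneracy, and (3) from the existence of orthonormal
or symplectic bases. For (2), write the subspace as $E=E_1\oplus(E\cap E^\perp)$,
and choose a basis $z_1,\dots,z_t$ of $E\cap E^\perp$ and vectors $w_j\perp E_1$
with $[z_i,w_j]=\delta_{ij}$. Then $E+\Lin_K(w_1,\dots,w_t)$ is nondegenerate of
dimension at most $2r$, and we can enlarge it by orthogonal nondegenerate lines
(in the symmetric case) or planes (in the alternating case).

By (1) and (2), the orthogonal complement of a regular subspace contains regular
subspaces of every even dimension. We will use this without comment.

\begin{definition}
An isometry $\sigma$ of $V$ is \emph{finitary} if it is the identity on $E^\perp$
for some regular $E$. We put $D_\sigma:=(\sigma-1)V$.
\end{definition}

In this situation $\sigma E=E$, so $D_\sigma\subseteq E$. As $E$ may be replaced
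by any larger regular subspace, the finitary isometries form a group.

\begin{lemma}\label{isom}
(1) If $E$ is regular, then there is a finitary isometry $\sigma$ with
$\sigma E\cap E=D_\sigma\cap E=0$.\\
(2) If $\dim E\leq r$ and $F$ is regular of dimension $2r$, then there is a
finitary isometry $\sigma$ with $\sigma E\subseteq F$.\\
(3) If $E$ and $F$ are finite-dimensional and $v\notin E$, then there is a
finitary isometry $\sigma$ fixing $E$ pointwise with $\sigma v\notin F$.
\end{lemma}
\begin{proof}
Given orthogonal regular subspaces $E,E'$ of the same dimension, choose an
isometry $\theta:E\to E'$. The \emph{swap} of $E$ and $E'$ is the finitary
isometry $\sigma$ acting as $\theta$ on $E$, as $\theta^{-1}$ on $E'$, and as the
identity on $(E+E')^\perp$. It satisfies $D_\sigma=\{\theta e-e:e\in E\}$, so (1)
holds.

(2) We may assume that $E$ is regular of dimension $2r$. Choose a regular $E'$ of
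dimension $2r$ orthogonal to a regular subspace containing $E+F$. Swap $E$ with
$E'$, and then $E'$ with $F$.

(3) Choose $u_0\in E^\perp$ with $[v,u_0]\neq 0$, and a regular $F_1$ containing
$E$, $F$, $v$, and $u_0$. Put $u:=u_0+w$ with $0\neq w\in F_1^\perp$. In the
symmetric case, take $[w,w]\neq0$ and rescale $w$ so that $[u,u]\neq0$. Let
$$\sigma x:=x+\lambda[x,u]u,$$
where $\lambda=-2/[u,u]$ in the symmetric case and $\lambda=1$ in the alternating
case. This reflection or transvection is a finitary isometry fixing $E$
pointwise. As $[v,u]\neq0$ and $u\notin F_1$, we have $\sigma v\notin F_1$.
\end{proof}

\subsection{The field of scalars}
Algebraically closed and real closed fields eliminate imaginaries (see e.g.\
\cite[Chapter 3]{Mar}): every equivalence relation definable in $K$ is given by
the fibres of a map to some $K^n$ definable in $K$. The next lemma lets us apply
this to finite-dimensional pieces of $M$.

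\begin{lemma}\label{induced}
Let $X\subseteq V^r\times K^l$ be definable in $M$, and let $W\leq V$ be
finite-dimensional. Then $X\cap(W^r\times K^l)$, written in coordinates with
respect to a basis of $W$, is definable in $K$.
\end{lemma}
\begin{proof}
It is harmless to enlarge $W$ or to change the basis. So, treating parameters as
additional variables, we may assume that $X$ is defined by a formula $\phi$
without parameters. We use induction on $\phi$, for all $W$ simultaneously.
Atomic formulas become systems of polynomial equations, and Boolean connectives
and quantifiers over $K$ are immediate.

Suppose $\phi$ is $\exists v\,\psi$ with $v$ a vector variable. We may assume
that $W$ is regular. Fix a regular plane $P\leq W^\perp$. By Lemma \ref{isom}(2)
applied in $W^\perp$, any vector can be moved into $W+P$ by an automorphism of
$M$ fixing $W$ and $K$ pointwise. So, on $W^r\times K^l$, the formula $\phi$ is
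equivalent to $(\exists v\in W+P)\,\psi$, and we apply the inductive hypothesis
to $\psi$ and $W+P$.
\end{proof}

We call a definable group, or a quotient of one by a definable normal subgroup,
\emph{[semi]algebraic} if it is definably isomorphic to a group definable in $K$.
In $T_\infty^{RCF}$ this means semialgebraic, and in $T_\infty$ it means
algebraic, by Fact \ref{fact_fields}(1).

\section{Supports and finitary isometries}\label{sect_supp}
Let $G$ be a group definable in $M$. Choose a regular subspace $W$ containing the
vector parameters needed to define $G$ and its multiplication, and put
$U:=W^\perp$. A basis of $W$ identifies $V$ definably with $K^{\dim W}\times U$,
so we may assume that
$$G\subseteq K^m\times U^k$$
for some $m,k\in\omega$. Every isometry $\sigma$ of $U$ extends to an
automorphism of $M$ fixing $W$ and $K$ pointwise. Hence it induces an
automorphism of the group $G$, given by
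$$\sigma(a,u_1,\dots,u_k)=(a,\sigma u_1,\dots,\sigma u_k).$$
From now on, all subspaces, orthogonal complements, and isometries are taken in
$U$, to which Lemma \ref{isom} applies by Fact \ref{linalg}(1).

\begin{definition}
The \emph{support} of $g=(a,u_1,\dots,u_k)\in G$ is
$s(g):=\Lin_K(u_1,\dots,u_k)$. For a finite-dimensional subspace $E$ we put
$G(E):=\{g\in G:s(g)\subseteq E\}$.
\end{definition}

Note that $\dim s(g)\leq k$, and that
$s(\sigma(g))=\sigma s(g)\subseteq s(g)+D_\sigma$ for every finitary isometry
$\sigma$.

\begin{lemma}\label{subgroup}
$G(E)$ is the set of elements of $G$ fixed by all finitary isometries that fix
$E$ pointwise. In particular, it is a subgroup, so $s(g^{-1})=s(g)$ and
$s(gh)\subseteq s(g)+s(h)$ for all $g,h\in G$.
\end{lemma}
\begin{proof}
Such isometries clearly fix the elements of $G(E)$. If $g$ has a coordinate
$v\in U\setminus E$, then one of them moves $v$, by Lemma \ref{isom}(3) with
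$F=Kv$.
\end{proof}

\begin{proposition}\label{key}
For every finitary isometry $\sigma$ and every $g\in G$ we have
$$g^{-1}\sigma(g)\in G(D_\sigma).$$
\end{proposition}
\begin{proof}
Choose a regular $E\supseteq s(g)$ such that $\sigma$ is the identity on
$E^\perp$; then $D_\sigma\subseteq E$. Let $h\in G$ have a support of the largest
possible dimension. Moving $h$ by an isometry (Lemma \ref{isom}(2)), we may
assume that $s(h)\subseteq E^\perp$, so that $\sigma(h)=h$.

Put $p:=hg$. As $h=pg^{-1}$, Lemma \ref{subgroup} gives
$$s(h)\oplus E\subseteq s(p)+E.$$
But $\dim s(p)\leq\dim s(h)$, so the sum on the right is direct too:
$s(p)\cap E=0$.

Since $\sigma$ fixes $h$, the element $c:=g^{-1}\sigma(g)$ is also equal to
$p^{-1}\sigma(p)$. The first expression gives
$s(c)\subseteq s(g)+D_\sigma\subseteq E$, and the second gives
$s(c)\subseteq s(p)+D_\sigma$. Hence
$$s(c)\subseteq E\cap(s(p)+D_\sigma)=(E\cap s(p))+D_\sigma=D_\sigma.\qedhere$$
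\end{proof}

The same elements $g^{-1}\sigma(g)$ let us recognise [semi]algebraic quotients.

\begin{lemma}\label{quotient}
If a definable normal subgroup $N\triangleleft G$ contains $g^{-1}\sigma(g)$ for
all $g\in G$ and all finitary isometries $\sigma$, then $G/N$ is [semi]algebraic.
\end{lemma}
\begin{proof}
Fix a regular $F$ of dimension $2k$ and put $H:=G(F)$. For each $g\in G$, Lemma
\ref{isom}(2) gives a finitary $\sigma$ with $\sigma(g)\in H$, and
$\sigma(g)\in gN$ by assumption. So $H$ meets every coset of $N$. By Lemma
\ref{induced}, a basis of $F$ identifies $H$ and $H\cap N$ with groups definable
in $K$. By elimination of imaginaries in $K$, there is a definable epimorphism
$\pi:H\to Q$ with kernel $H\cap N$, where $Q$ is a group definable in $K$.
Sending $g$ to $\pi(h)$, for any $h\in H\cap gN$, gives a definable epimorphism
$G\to Q$ with kernel $N$.
\end{proof}

\section{Definable groups and fields}\label{sect_gps}
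The following groups, taken from \cite[Example 7.1]{Dob}, illustrate the
subgroups $N$ and $N_0$ constructed below. By \cite[Remark 7.4]{Dob}, they also
show that neither of the two [semi]algebraic layers in the theorem can be
dropped.

\begin{example}
(1) For $G=V\rtimes K^*$ we will have $N=V$, and $N_0$ will be trivial.\\
(2) For the Heisenberg group $G=V\times V\times K$, with multiplication
$(v,w,a)(v',w',a')=(v+v',w+w',a+a'+[v,w'])$, we will have $N=G$ and
$N_0=\{0\}\times\{0\}\times K$.
\end{example}

\begin{theorem}[{\cite[Theorem 7.3]{Dob}}]\label{thm_gps}
Every group $G$ definable in $M$ has definable normal subgroups $N_0\leq N$ such
that $N_0$ and $G/N$ are [semi]algebraic and $N/N_0$ is abelian. Thus $G$ is
(algebraic-by-abelian)-by-algebraic if $M\models T_\infty$, and
(semialgebraic-by-abelian)-by-semialgebraic if $M\models T_\infty^{RCF}$.
\end{theorem}
\begin{proof}
We use the notation of Section \ref{sect_supp}, and write $x^G$ for the conjugacy
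class of $x$. Put
$$N:=\{x\in G: x^G\subseteq G(F)\mbox{ for some finite-dimensional }F\},\qquad
N_0:=N\cap G(0).$$
By Lemma \ref{subgroup}, $N$ is a normal subgroup of $G$.

\begin{claim}\label{cl1}
$x\in N$ if and only if $x^G\subseteq G(s(x))$.
\end{claim}
\begin{proof}[Proof of the claim]
Suppose $x^G\subseteq G(F)$, and let $v\in s(y)$ for some $y\in x^G$. An isometry
fixing $s(x)$ pointwise fixes $x$, so it permutes $x^G$, and therefore sends $v$
into $F$. By Lemma \ref{isom}(3), $v\in s(x)$. The converse is trivial.
\end{proof}

It follows that $N$ and $N_0$ are definable and that $N_0$ is normal in $G$. As
$N_0\subseteq K^m\times\{0\}$, it is [semi]algebraic by Lemma \ref{induced}.

\begin{claim}\label{cl2}
$g^{-1}\sigma(g)\in N$ for every $g\in G$ and every finitary isometry $\sigma$.
\end{claim}
\begin{proof}[Proof of the claim]
Write $c(g):=g^{-1}\sigma(g)$. For every $h\in G$ we have
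$$h^{-1}c(g)h=c(gh)\,c(h)^{-1},$$
which belongs to $G(D_\sigma)$ by Proposition \ref{key}.
\end{proof}

So $G/N$ is [semi]algebraic by Lemma \ref{quotient}.

Finally, let $x,y\in N$; we show that they commute modulo $N_0$. By Claim
\ref{cl1},
$$x\cdot(yx^{-1}y^{-1})=(xyx^{-1})\cdot y^{-1}\in N\cap G(s(x))\cap G(s(y)),$$
so we are done if $s(x)\cap s(y)=0$. In general, choose a regular
$E\supseteq s(x)+s(y)$, and let $\sigma$ be given by Lemma \ref{isom}(1). By
Claim \ref{cl2}, both $z:=y^{-1}\sigma(y)$ and $\sigma(y)=yz$ belong to $N$. We
have $s(z)\subseteq D_\sigma$ by Proposition \ref{key}, and
$s(\sigma(y))\subseteq\sigma E$, so both supports meet $s(x)$ trivially. Thus,
modulo $N_0$, the element $x$ commutes with $z$ and with $\sigma(y)$, and hence
with $y=\sigma(y)z^{-1}$.
\end{proof}

\begin{corollary}\label{nilp}
In Theorem \ref{thm_gps} one can take $N_0$ to be central in $N$, so that $N$ is
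nilpotent of class at most 2.
\end{corollary}
\begin{proof}
Let $N$ and $N_0$ be as in the proof above, and let $C$ be the centraliser of
$N_0$ in $N$, a definable normal subgroup of $G$. For $n\in N_0$ and $g\in G$,
any finitary isometry $\sigma$ fixes both $n$ and $gng^{-1}$, as they lie in
$G(0)$. Hence $\sigma(g)n\sigma(g)^{-1}=gng^{-1}$, and so $g^{-1}\sigma(g)\in C$.
By Lemma \ref{quotient}, $G/C$ is [semi]algebraic, so we may replace $N$ and
$N_0$ by $C$ and $C\cap N_0$.
\end{proof}

For fields, Proposition \ref{key} can be applied directly.

\begin{theorem}[{\cite[Theorem 7.5]{Dob}}]\label{thm_fields}
If $\F$ is a field definable in $M$, then the vector coordinates of its elements
span a finite-dimensional space, and $\F$ is definably isomorphic to a field
definable in $K$. In particular, $V^r$ carries no definable field structure for
any $r\geq1$.
\end{theorem}
\begin{proof}
Apply Section \ref{sect_supp} to $(\F,+)$, with $W$ containing the parameters for
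the multiplication as well. Then isometries act by field automorphisms, so each
$\F(E)$ is a subfield by Lemma \ref{subgroup}. By Lemma \ref{induced}, it is
enough to show that $\F=\F(0)$.

Suppose $x\in\F$ and $s(x)\neq0$. By Lemma \ref{subgroup} there is a finitary
isometry $\sigma$ with $\sigma(x)\neq x$. Let $E$ be regular with $\sigma$ the
identity on $E^\perp$. Moving $x$ by Lemma \ref{isom}(2), we get $y\in\F$ with
$0\neq s(y)\subseteq E^\perp$. Then $\sigma(y)=y$, so Proposition \ref{key} gives
$$y=\frac{\sigma(xy)-xy}{\sigma(x)-x}\in\F(D_\sigma)\subseteq\F(E).$$
This contradicts $E\cap E^\perp=0$.
\end{proof}

Combining this with Fact \ref{fact_fields}(2) and (3), we recover
\cite[Corollaries 7.6 and 7.7]{Dob}.

\begin{corollary}
Let $\F$ be an infinite field definable in $M$. If $M\models T_\infty$, then $\F$
is definably isomorphic to $K$. If $M\models T_\infty^{RCF}$, then $\F$ is real
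closed or algebraically closed.
\end{corollary}

\begin{remark}
For a nondegenerate alternating form, Fact \ref{linalg} and Lemmas \ref{isom} and
\ref{induced} hold over any field $K$, with the same proofs. Elimination of
imaginaries was used only to define $Q$ in Lemma \ref{quotient}. So, in the
alternating case, Theorem \ref{thm_gps}, Corollary \ref{nilp}, and Theorem
\ref{thm_fields} hold over an arbitrary field, once `[semi]algebraic' is read as
`definably isomorphic to a group interpretable in $K$'.
\end{remark}

\end{document}
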